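\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\uu}{\underline{u}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fr}{\mathfrak{r}}

\title[Null hypersurfaces without caustics in rotating black holes]{Null hypersurfaces without caustics in rotating black hole spacetimes of arbitrary dimension}
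\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kerr spacetime is foliated by the quasi-spherical light cones of Pretorius and Israel. We prove that such a foliation exists in every Myers--Perry--(anti-)de Sitter spacetime of nonnegative mass. In all dimensions and for all rotation parameters, the cones extend from infinity through every horizon to $r=0$ without caustics. This yields double null and Bondi--Sachs coordinates. The result follows from a comparison theorem which requires neither symmetry nor smallness: a null hypersurface that is a regular graph over an interval of the spheroidal radius remains one when the mass is increased. We also obtain an explicit large data criterion for the regularity of the null hypersurface issuing from a cut of past null infinity, and we show that the foliations persist under small non-stationary perturbations of the metric.
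\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec 1}
\noindent
The Myers--Perry metric \cite{MP} describes a rotating black hole in dimension $n+1\geq 4$. Gibbons, L\"u, Page and Pope \cite{GLPP} extended it to a nonzero cosmological constant. In Boyer--Lindquist coordinates which do not rotate at infinity, the metric is
\begin{align}
g={}&-W(1-\lambda r^2)\,\d t^2+\frac{U\,\d r^2}{V-2m}
+\frac{2m}{U}\Big(W\d t-\sum_i\frac{a_i\mu_i^2}{\Xi_i}\,\d\phi_i\Big)^2
\nonumber\\
&+\sum_i\frac{r^2+a_i^2}{\Xi_i}\big(\d\mu_i^2+\mu_i^2\d\phi_i^2\big)
+\frac{\lambda}{W(1-\lambda r^2)}\Big(\sum_i\frac{r^2+a_i^2}{\Xi_i}\,\mu_i\d\mu_i\Big)^2 .
\label{eqn 1.1}
\end{align}
Here $1\leq i\leq\lceil n/2\rceil$, $\sum_i\mu_i^2=1$, $\Xi_i=1+\lambda a_i^2>0$, and
\begin{gather*}
W=\sum_i\frac{\mu_i^2}{\Xi_i},\qquad
U=\Pi\sum_i\frac{\mu_i^2}{r^2+a_i^2},\qquad
V=\frac{1-\lambda r^2}{r^2}\,\Pi,\\
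\Pi=r^{n-2\lfloor n/2\rfloor}\prod_{i\leq n/2}(r^2+a_i^2).
\end{gather*}
If $n$ is odd, the last index has $a_i=0$ and carries no angle $\phi_i$. The constants $m$ and $a_i$ are the mass and rotation parameters, and $\mathrm{Ric}=n\lambda g$, see \cite{GLPP}, \cite{HHOY}. The case $n=3$, $\lambda=0$ is the Kerr metric.

Without rotation, the spacetime is foliated by round light cones. With rotation, the principal null congruences twist and do not form hypersurfaces. One looks instead for \emph{quasi-spherical light cones} $t\pm r_*(r,\mu)=\mathrm{const}$ which meet infinity in a sphere of constant $t$, or of constant advanced or retarded time if $\lambda=0$. They exist near infinity. The problem is whether their generators can be followed into the black hole without focusing or crossing.

In four dimensions this was solved by Pretorius and Israel \cite{PI} for Kerr, by Al Balushi and Mann \cite{AM} for Kerr--(anti-)de Sitter, and by Imseis, Al Balushi and Mann \cite{IAM} in the presence of charge. The resulting double null coordinates underlie, for instance, the work of Dafermos and Luk \cite{DL} on the Kerr Cauchy horizon. The corresponding question for higher dimensional black holes with several spins is raised in \cite{IAM}. If $n$ is even and all $a_i$ are equal, then $r_*$ depends on $r$ alone, and the study of Wheeler--DeWitt patches in \cite{AHKM} is carried out in that case. In the degenerate limit $\Xi_1\to0$, caustics do occur outside the horizon \cite{IAM}, \cite{WW}. We know of no earlier solution for unequal nonzero rotation parameters.

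The four dimensional proofs write the area element of the cone as a product of explicit factors, and compare each factor with its value for $m=0$. In general there are several separation constants. The area element then involves a determinant of hyperelliptic integrals, and the separating coordinates degenerate when rotation parameters coincide. We keep the idea of comparing with $m=0$, but we do not compute the area element. The argument has three steps.
\begin{enumerate}
\item[i.]
Let $s=1/r$ and let $v$ be the advanced time. An incoming null hypersurface is written as a graph $v=\psi(s,x)$ with $x\in\Sp$. It solves a Hamilton--Jacobi equation
\[
\partial_s\psi+h_s(x,\d_x\psi)=0
\]
which is regular at infinity and at the horizons.
\item[ii.]
The Hamiltonians $h_s$ Poisson commute for all radii and all masses. They are strictly convex in the momentum, and their Hessians in the momentum decrease when the mass increases.
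\item[iii.]
Hence the evolution for $m=0$ factorises into the evolution for $m>0$, followed by another flow with a convex Hamiltonian. All caustics of such flows contribute to the Maslov index with the same sign. If the composition has none, neither has its first factor.
\end{enumerate}

This gives the comparison theorem \ref{thm 3.3}. It is applied in section \ref{sec 4}. Theorem \ref{thm 4.1} solves the problem above for all metrics \eqref{eqn 1.1} with $m\geq0$, on the whole region $r>0$. It also covers the light cones of all Boyer--Lindquist spheres of finite radius. Corollaries \ref{coro 4.2} and \ref{coro 4.3} provide double null and Bondi--Sachs coordinates. We do not treat charged solutions in dimensions above four.

The comparison theorem applies to null hypersurfaces with no symmetry as well. Their global regularity was proved by Le \cite{Le} for nearly round hypersurfaces in perturbed Schwarzschild spacetimes, and by Aretakis, Czimek and Rodnianski \cite{ACR} for small perturbations of the outgoing quasi-spherical cones of Kerr. Theorem \ref{thm 4.5} replaces smallness by an explicit inequality, which is the same for all masses and rotation parameters. Theorem \ref{thm 5.2} shows that the foliations survive small perturbations of the metric. The graph formulation in step i, and the use of perturbations that are not differentiable in the radial direction, follow \cite{Le}.

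The commutativity in step ii is a form of the separability of the geodesic equation \cite{Ca}, \cite{FKK}. Step iii uses symplectic Sturm theory \cite{Ar}, \cite{Du}, \cite{RS}. The factorisation of Hamilton--Jacobi evolutions with commuting Hamiltonians is studied in \cite{BT}, \cite{CV}.

\section{The Myers--Perry--(anti-)de Sitter spacetime}\label{sec 2}
\noindent
This section puts the inverse metric in a form where the mass enters through one function of the radius, and which is smooth on the axes, at the horizons and at infinity.

\subsection{The metric in matrix notation}
Define $x\in\Sp\subset\R^n$ by $x_{2j-1}+\mathrm{i}x_{2j}=\mu_je^{\mathrm{i}\phi_j}$, with $x_n$ equal to the last $\mu_j$ if $n$ is odd. Let $J$ be the skew-symmetric matrix which acts as multiplication by $\mathrm{i}a_j$ on the $j$-th plane, and as zero on the remaining axis. Put
\begin{gather*}
s=1/r,\qquad A=-J^2,\qquad \Xi=1+\lambda A,\qquad T=(1+s^2A)^{-1},\\
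F_0=s^2-\lambda,\qquad F_m=F_0-2ms^n(\det T)^{1/2}.
\end{gather*}
These matrices commute. On the sphere we use the functions
\begin{gather*}
w=x\cdot A\Xi^{-1}x,\qquad W=x\cdot\Xi^{-1}x=1-\lambda w,\\
\rho=x\cdot Tx,\qquad \Theta=W^{-1}x\cdot A\Xi^{-1}Tx .
\end{gather*}
Thus $W,\rho>0$ and $w,\Theta\geq0$. Since $F_0A=T^{-1}-\Xi$, we have
\begin{align}\label{eqn 2.1}
F_0W\Theta=W-\rho .
\end{align}
We also need the tensor $\gamma=\gamma^{(0)}+s^2\gamma^{(1)}$ on $\Sp$, where
\begin{align*}
\gamma^{(0)}&=\d x\cdot\Xi^{-1}\d x-W^{-1}(x\cdot\Xi^{-1}\d x)^2,\\
\gamma^{(1)}&=\d x\cdot A\Xi^{-1}\d x+\lambda W^{-1}(x\cdot A\Xi^{-1}\d x)^2 .
\end{align*}
The Cauchy--Schwarz inequality and $-\lambda w<W$ give $\gamma^{(0)}>0$ and $\gamma^{(1)}\geq 0$. So $\gamma$ is a Riemannian metric for every $s\geq0$. As $x\cdot\d x=0$, it can also be written as
\[
\gamma=\d x\cdot(T\Xi)^{-1}\d x+\frac{\lambda F_0}{4W}\,\d w^2 ,
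\]
which is $s^2$ times the second line of \eqref{eqn 1.1}. With $F=F_m$, the metric becomes
\begin{align}\label{eqn 2.2}
s^2g=-WF_0\,\d t^2+\gamma+\frac{\rho}{F}\,\d s^2+\frac{F_0-F}{\rho}\,\eta^2,
\qquad \eta=W\d t-J\Xi^{-1}x\cdot\d x .
\end{align}

The vector field $X=JTx$ is tangent to the sphere, and
\[
Xw=0,\qquad \gamma(X,\cdot)=J\Xi^{-1}x\cdot\d x,\qquad \gamma(X,X)=W\Theta .
\]
Define, with symmetric products of vector fields,
\begin{align}\label{eqn 2.3}
Z=\partial_t+F_0X,\qquad K=\rho\gamma^{-1}+\Theta\,\partial_t^2+2\,\partial_tX+F_0X^2 .
\end{align}
With respect to $\bar g=-WF_0\d t^2+\gamma$, the form $\eta$ is dual to $-Z/F_0$, and by \eqref{eqn 2.1} it has squared length $-\rho/F_0$. The formula for the inverse of a rank one perturbation gives
\[
\rho\Big(\bar g+\frac{F_0-F}{\rho}\eta^2\Big)^{-1}=\rho\bar g^{-1}-\Big(\frac1F-\frac1{F_0}\Big)Z^2 .
\]
Moreover $\rho\bar g^{-1}+Z^2/F_0=K$, again by \eqref{eqn 2.1}. Therefore
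\begin{align}\label{eqn 2.4}
g^{-1}=\frac{s^2}{\rho}\Big(F\partial_s^2-\frac{Z^2}{F}+K\Big).
\end{align}
The zeros of $F_0$ are included by continuity.

\subsection{Incoming coordinates}
Where $F\neq0$, we change $t$ and $x$ to
\begin{align}\label{eqn 2.5}
v=t-\int\frac{\d s}{F},\qquad \exp\Big(-\int\frac{F_0}{F}JT\,\d s\Big)x ,
\end{align}
and we call the new angular variable $x$ again. The exponential is a rotation commuting with $J$. So $W,w,\rho,\Theta,Z,K$ keep their form, with $\partial_t$ replaced by $\partial_v$, while $\partial_s$ turns into $\partial_s-Z/F$. Thus \eqref{eqn 2.4} becomes
\begin{align}\label{eqn 2.6}
g^{-1}=\frac{s^2}{\rho}\,G_F,\qquad G_F=F\partial_s^2-2Z\partial_s+K .
\end{align}

We regard $Z$ and $K$ as a linear and a quadratic form on covectors $\xi=E\,\d v+p$ with $p\in T^*\Sp$. We write $\eta$ for the covector in \eqref{eqn 2.2} with $\d t$ replaced by $\d v$.

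\begin{lemma}\label{lem 2.1}
The form $K$ is positive semidefinite with kernel $\R\eta$, and $Z(\eta)=\rho>0$. In particular $K$ is positive definite on $\{E=0\}$ and on $\ker Z$.
\end{lemma}
\begin{proof}
Let $\ell=p(X)$. Then
\[
Z(\xi)=E+F_0\ell,\qquad K(\xi)=\rho|p|_\gamma^2+\Theta E^2+2E\ell+F_0\ell^2 .
\]
For $\eta$ we have $E=W$, $\gamma^{-1}p=-X$ and $\ell=-W\Theta$. By \eqref{eqn 2.1}, $Z(\eta)=\rho$, and for every $\xi$
\[
K(\eta,\xi)=(W-\rho-F_0W\Theta)\,\ell=0 .
\]
The subspace $\{E=0\}$ is complementary to $\eta$. On it, $\ell^2\leq W\Theta|p|^2_\gamma$ and \eqref{eqn 2.1} give $K\geq\min(\rho,W)|p|_\gamma^2$.
\end{proof}

The plane spanned by $\d s$ and $\eta$ is Lorentzian for $G_F$, and it is orthogonal to $\ker Z$. So $G_F$ has Lorentzian signature whatever the value of $F$.

\begin{definition}
Fix $n$, $J$ and $\lambda$. For a smooth function $F$ on an interval $I\subset[0,\infty)$, let $g_F$ be the metric defined by \eqref{eqn 2.6} on the part $s>0$ of $\R_v\times I\times\Sp$. The Myers--Perry--(anti-)de Sitter spacetime is
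\[
M=\R_v\times(0,\infty)\times\Sp,\qquad g=g_{F_m}.
\]
\end{definition}

The manifold $M$ is the whole range $0<r<\infty$, and the horizons are the positive zeros of $F_m$. The boundary $s=0$ is conformal infinity. For $\lambda=0$ it is past null infinity. We do not assume that horizons exist or that they are non-degenerate. Note that $Z$ and $K$ do not depend on $m$, and that $F_m$ decreases as $m$ increases.

\section{Comparison of incoming null hypersurfaces}\label{sec 3}
\noindent
Here we reduce the null condition to a Hamilton--Jacobi equation, and then compare its solutions for different functions $F$.

\subsection{The equation of a null graph}
Let $Z_s(x,p)$ and $K_s(x,p)$ be the values of $Z$ and $K$ on the covector $\d v-p$. These are the following functions on $T^*\Sp$:
\begin{gather*}
Z_s=1-F_0\,p(X),\qquad K_s=\Psi_s-2p(X)+F_0\,p(X)^2,\\
\Psi_s=\rho|p|_\gamma^2+\Theta .
\end{gather*}

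\begin{definition}\label{def 3.1}
A \emph{regular incoming null hypersurface of $g_F$ over $I$} is the graph $v=\psi(s,x)$ of a smooth function on $I\times\Sp$ such that, with $Z_s$ and $K_s$ evaluated at $(x,\d_x\psi)$,
\begin{align}\label{eqn 3.1}
F(\partial_s\psi)^2+2Z_s\partial_s\psi+K_s=0,\qquad Z_s+F\partial_s\psi>0 .
\end{align}
\end{definition}

The equation says that $v-\psi$ is an optical function. The inequality says that $s$ increases along the generator $-\nabla(v-\psi)$. The hypersurface is smooth and embedded, so its generators neither focus nor cross. Its translates in $v$ foliate the spacetime over $I$.

For real numbers $F,Z,K$ put $Q=Z^2-FK$, and define the open set
\[
\calD=\{(F,Z,K):\ Q>0,\text{ and } Z>0\text{ or }F<0\}.
\]
On $\calD$ there is a real analytic function $h$ given by
\begin{align}\label{eqn 3.2}
h=\frac{K}{Z+\sqrt Q}\quad\text{if }Z>0,\qquad h=\frac{Z-\sqrt Q}{F}\quad\text{if }F\neq0 .
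\end{align}

\begin{proposition}\label{pro 3.2}
A smooth function $\psi$ satisfies \eqref{eqn 3.1} if and only if $(F,Z_s,K_s)\in\calD$ at every point $(s,x,\d_x\psi)$ and
\begin{align}\label{eqn 3.3}
\partial_s\psi+h_s(x,\d_x\psi)=0,\qquad h_s=h(F(s),Z_s,K_s).
\end{align}
\end{proposition}
\begin{proof}
The function $h$ satisfies $Fh^2-2Zh+K=0$ and $Z-Fh=\sqrt Q$. So \eqref{eqn 3.3} implies \eqref{eqn 3.1}.

Conversely, \eqref{eqn 3.1} gives $Q>0$ and $Z_s+F\partial_s\psi=\sqrt Q$. Where $F<0$ this is \eqref{eqn 3.3}. If $F(s)\geq0$, then $Z_s^2\geq Q>0$ on the whole sphere. Since $Z_s=1$ at a critical point of $\psi(s,\cdot)$, we have $Z_s>0$ everywhere. The equation in \eqref{eqn 3.1} now reads $K_s=-\partial_s\psi\,(Z_s+\sqrt Q)$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm 3.3}
Let $F\leq\tF$ be smooth functions on an interval $I\subset[0,\infty)$. Let $\tpsi$ be a regular incoming null hypersurface of $g_{\tF}$ over $I$, and let $s_0\in I$.
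\begin{enumerate}
\item[(a)] The metric $g_F$ has exactly one regular incoming null hypersurface $\psi$ over $I$ with $\psi(s_0,\cdot)=\tpsi(s_0,\cdot)$.
\item[(b)] Suppose that $s_0=\min I$ and $\tpsi(s_0,\cdot)=0$. Then for every $s_1\in I$, the metric $g_F$ has exactly one regular incoming null hypersurface $\psi$ over $I$ with $\psi(s_1,\cdot)=0$.
\end{enumerate}
\end{theorem}

In particular, raising the mass never creates a caustic within a given range of $r$. This does not contradict gravitational focusing, because the two hypersurfaces are compared at equal values of $r$ and the mass also changes the radial motion of the generators.

The proof uses three lemmas. The first is proved in appendix \ref{app A}.

\begin{lemma}[Commutation]\label{lem 3.4}
The functions $Z_s$ and $K_s$, $s\geq0$, are pairwise Poisson commuting on $T^*\Sp$.
\end{lemma}

We write $\partial_p^2$ for the Hessian along the fibres of a cotangent bundle.

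\begin{lemma}[Monotone convexity]\label{lem 3.5}
Let $F\leq\tF$ be real numbers. At every point of $T^*\Sp$ where $(\tF,Z_s,K_s)\in\calD$, we have $(F,Z_s,K_s)\in\calD$ and
\[
0<\partial_p^2\,h(F,Z_s,K_s)\leq\partial_p^2\,h(\tF,Z_s,K_s).
\]
\end{lemma}
\begin{proof}
Since $K_s\geq0$, the quantity $Q$ does not decrease when $F$ decreases. This gives the first assertion.

Let $\xi=\d v-p$, and differentiate twice in the direction of a nonzero covector $\delta$ with $E=0$. Abbreviate
\[
Z=Z(\xi),\qquad Z'=Z(\delta),\qquad K=K(\xi),\qquad k=K(\xi,\delta).
\]
Then $Q'=2ZZ'-2Fk$ and $Q''=2Z'^2-2FK(\delta)$. For $F\neq0$ we get
\[
h''=-F^{-1}(\sqrt Q)''=Q^{-3/2}\big(QK(\delta)+KZ'^2-2ZZ'k+Fk^2\big).
\]
The last expression is also valid for $F=0$, by continuity.

If $K=0$, then $k=0$ and $h''=Q^{-1/2}K(\delta)$. This is positive by lemma \ref{lem 2.1}, and it does not depend on $F$. If $K>0$, we substitute $F=(Z^2-Q)/K$ and find
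\begin{align}\label{eqn 3.4}
h''=\frac{1}{Q^{1/2}}\Big(K(\delta)-\frac{k^2}{K}\Big)+\frac{1}{Q^{3/2}}\,\frac{(Zk-KZ')^2}{K}.
\end{align}
The coefficients of $Q^{-1/2}$ and $Q^{-3/2}$ are nonnegative and independent of $F$. So $h''$ is nondecreasing in $F$.

If both coefficients vanished, $\delta-(k/K)\xi$ would lie in $\ker K\cap\ker Z$, which is zero by lemma \ref{lem 2.1}. Its $\d v$ component would give $k=0$, and then $\delta=0$. Hence $h''>0$.
\end{proof}

The third lemma is proved in appendix \ref{app B}.

\begin{lemma}[Sturm comparison]\label{lem 3.6}
Let $\calO$ be an open subset of a cotangent bundle. Let $\calA$ be a linear space of pairwise Poisson commuting smooth functions on $\calO$ with complete Hamiltonian flows. Denote the time one map of $H\in\calA$ by $\Phi_H$. Fix $z\in\calO$ and a Lagrangian subspace $L\subset T_z\calO$. Call $H$ \emph{transversal} if $\d\Phi_H(L)$ is transverse to the fibre through $\Phi_H(z)$.

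Let $\tH_\tau$, $0\leq\tau\leq1$, be a smooth family of transversal elements of $\calA$ with $\tH_0=0$. If $H\in\calA$ satisfies
\[
0<\partial_p^2H\leq\partial_p^2\tH_1\ \text{ on }\calO,\qquad\text{or}\qquad 0>\partial_p^2H\geq\partial_p^2\tH_1\ \text{ on }\calO,
\]
then $H$ is transversal.
\end{lemma}

\begin{proof}[Proof of theorem \ref{thm 3.3}]
The graph of the differential of a smooth solution of \eqref{eqn 3.3} is transported by the Hamiltonian flow of $h_s$. This gives uniqueness, and so we may assume that $I$ is compact. Write $\tilde h_s=h(\tF(s),Z_s,K_s)$, and let $\Lambda$ be the graph of $\d_x\tpsi(s_0,\cdot)$.

\emph{Step 1. The commuting flows.}
The set
\[
\calO=\{z\in T^*\Sp:\ (\tF(s),Z_s(z),K_s(z))\in\calD\text{ for all }s\in I\}
\]
is open. By lemma \ref{lem 3.4}, all the functions $Z_s,K_s$ are constant along each characteristic of $\tpsi$. At time $s$ the characteristic satisfies the condition with that value of $s$, by proposition \ref{pro 3.2}. Hence $\Lambda\subset\calO$.

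By lemma \ref{lem 3.5}, both $h_s$ and $\tilde h_s$ are smooth on $\calO$. For $\alpha,\beta\in I$ put
\[
H_{\alpha,\beta}=\int_\alpha^\beta h_s\,\d s,\qquad \tH_{\alpha,\beta}=\int_\alpha^\beta\tilde h_s\,\d s ,
\]
and let $\calA$ be the linear span of these functions. The elements of $\calA$ commute with each other and with all $Z_s,K_s$. Their orbits therefore stay in joint level sets of the functions $Z_s,K_s$. A level set which meets $\calO$ is contained in $\calO$, and it is compact because $K_s$ is proper by lemma \ref{lem 2.1}. So the flows are complete, and $\Phi_{H+H'}=\Phi_H\circ\Phi_{H'}$ for $H,H'\in\calA$.

In particular $\Phi_{H_{\alpha,s+\varepsilon}}=\Phi_{H_{s,s+\varepsilon}}\circ\Phi_{H_{\alpha,s}}$. Differentiating at $\varepsilon=0$ shows that $s\mapsto\Phi_{H_{\alpha,s}}$ is the flow of the time dependent Hamiltonian $h_s$ starting at time $\alpha$. The same holds for $\tilde h_s$. Thus $\Phi_{\tH_{s_0,s}}(\Lambda)$ is the graph of $\d_x\tpsi(s,\cdot)$ for every $s\in I$.

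\emph{Step 2. The image of $\Lambda$ is a graph.}
We claim that
\begin{align}\label{eqn 3.5}
\Phi_{H_{\alpha,\beta}}(\Lambda)\text{ is a smooth graph over }\Sp\quad\text{if }s_0\leq\alpha\leq\beta\text{ or }s_0\geq\alpha\geq\beta .
\end{align}
We may assume $\alpha\neq\beta$. In the first case lemma \ref{lem 3.5} gives
\[
0<\partial_p^2H_{\alpha,\beta}\leq\partial_p^2\tH_{\alpha,\beta}\leq\partial_p^2\tH_{s_0,\beta}.
\]
In the second case all these inequalities are reversed. For $z\in\Lambda$ we apply lemma \ref{lem 3.6} with $L=T_z\Lambda$ and $\tH_\tau=\tH_{s_0,s_0+\tau(\beta-s_0)}$. This family is transversal by step 1. It follows that the projection of $\Phi_{H_{\alpha,\beta}}(\Lambda)$ to the sphere is a local diffeomorphism. It is a covering by compactness, and a diffeomorphism because $\Sp$ is simply connected. This proves \eqref{eqn 3.5}.

\emph{Step 3. Conclusion.}
For (a), take $\alpha=s_0$. Let $(x(s,\omega),p(s,\omega))$ be the characteristic starting at the point of $\Lambda$ over $\omega$. By \eqref{eqn 3.5}, $\omega\mapsto x(s,\omega)$ is a diffeomorphism for every $s\in I$. The method of characteristics gives the smooth solution
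\[
\psi(s,x(s,\omega))=\tpsi(s_0,\omega)+\int_{s_0}^s\big(p\cdot\dot x-h_{s'}\big)\,\d s'
\]
of \eqref{eqn 3.3}. Its differential $\d_x\psi$ takes values in $\calO$, so proposition \ref{pro 3.2} applies.

For (b), $\Lambda$ is the zero section. It suffices in the same way to show that $\Phi_{H_{s_1,s}}(\Lambda)$ is a graph for all $s\in I$. For $s\geq s_1$ this is \eqref{eqn 3.5}. For $s<s_1$, let $C$ be the reflection of $\R^n$ which reverses all the angles $\phi_j$, so that $CJC=-J$. The involution $\iota(x,p)=(Cx,-Cp)$ is antisymplectic and maps fibres to fibres. It preserves $\Lambda$, $\Psi_s$ and $p(X)$, hence also $\calO$ and every element of $\calA$. Therefore
\[
\Phi_{H_{s_1,s}}(\Lambda)=\Phi_{-H_{s,s_1}}(\Lambda)=\iota\big(\Phi_{H_{s,s_1}}(\Lambda)\big),
\]
and the right side is a graph by \eqref{eqn 3.5}.
\end{proof}

\section{Global light cones}\label{sec 4}
\noindent
We now take $\tF=F_0$. The comparison spacetime is then Minkowski or (anti-)de Sitter space, where null hypersurfaces can be written down explicitly.

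\subsection{Quasi-spherical light cones}

\begin{theorem}\label{thm 4.1}
Let $n\geq3$ and $m\geq0$, and let $\lambda,a_i$ be real numbers with $1+\lambda a_i^2>0$. For every $s_1\in[0,\infty)$, the spacetime $(M,g)$ has exactly one regular incoming null hypersurface $\psi$ over $[0,\infty)$ with $\psi(s_1,\cdot)=0$. The function $\psi$ is real analytic and invariant under the orthogonal maps commuting with $J$.
\end{theorem}

The choice $s_1=0$ gives the quasi-spherical light cones. Thus they foliate the whole region $r>0$ without caustics. The choice $s_1>0$ gives the incoming light cone of a sphere of constant $v$ and $r$, continued in both directions. The outgoing cones are obtained from the reflection $(t,\phi_i)\mapsto(-t,-\phi_i)$.

\begin{proof}
First let $m=0$. In terms of the Boyer--Lindquist angles, put $y=s^{-1}(T\Xi)^{-1/2}x$. By \cite[section 1]{GLPP}, the metric \eqref{eqn 1.1} is then the static metric
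\[
-(1-\lambda|y|^2)\,\d t^2+\frac{\d|y|^2}{1-\lambda|y|^2}+|y|^2\mathring g ,
\]
where $\mathring g$ is the round metric in the variable $y/|y|$. We have
\[
|y|=Y/s,\qquad Y=(W+s^2w)^{1/2}=(1+F_0w)^{1/2},\qquad 1-\lambda|y|^2=WF_0/s^2 .
\]
Using $\d t=\d v+\d s/F_0$, we compute
\begin{align}\label{eqn 4.1}
\d t+\frac{\d|y|}{1-\lambda|y|^2}=\d v+\frac{w\,\d s}{Y(1+Y)}+\frac{s\,\d w}{2WY}.
\end{align}
The left side is closed and null where $s>0$ and $F_0\neq0$. The right side is smooth for all $s\geq0$, so it is closed and $G_{F_0}$-null everywhere. Its $\d w$ term vanishes at $s=0$. Hence it equals $\d(v-\tpsi)$, where
\[
\tpsi=-\int_0^s\frac{w}{Y(1+Y)}\,\d s' .
\]
Since $Xw=0$, we have $Z_s=1$ on the graph of $\d_x\tpsi$, and $Z_s+F_0\partial_s\tpsi=1/Y>0$. So $\tpsi$ is a regular incoming null hypersurface of $g_{F_0}$ over $[0,\infty)$, and $\tpsi(0,\cdot)=0$.

For $m\geq0$ we have $F_m\leq F_0$, and theorem \ref{thm 3.3}(b) gives existence and uniqueness. The invariance follows from uniqueness. The characteristic equations and the initial data are real analytic, and hence so is $\psi$.
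\end{proof}

\subsection{Double null and Bondi--Sachs coordinates}
In this subsection $F=F_m$ with $m\geq 0$, and $\psi$ is the function of theorem \ref{thm 4.1} for $s_1=0$. Put $\uu=v-\psi$. At each point of $M$, let $\theta\in\Sp$ be the point at which the generator of $\{\uu=\mathrm{const}\}$ through it meets $s=0$. By step 3 in the proof of theorem \ref{thm 3.3}, $(\uu,s,\theta)$ are global coordinates on $M$.

Let $(s_-,s_+)$ be a bounded component of $\{s>0:F\neq0\}$. It corresponds to a region between infinity and a horizon, or between two horizons. In this region put
\[
r_*=-\int\frac{\d s}{F}-\psi,\qquad u=t-r_* ,
\]
with the primitive chosen in \eqref{eqn 2.5}, so that $\uu=t+r_*$.

\begin{corollary}\label{coro 4.2}
There is an open interval $I_*$ such that $(u,\uu,\theta)$ maps the region $s_-<s<s_+$ diffeomorphically onto $\{(\uu-u)/2\in I_*\}\times\Sp$. In these coordinates
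\[
g=-2\alpha\,(\d u\otimes\d\uu+\d\uu\otimes\d u)+\sigma_{ab}(\d\theta^a-b^a\d\uu)\otimes(\d\theta^b-b^b\d\uu),
\]
where $\sigma$ is positive definite and $\alpha$ has the sign of $F$.
\end{corollary}
\begin{proof}
By invariance, $X\psi=0$, and $\psi$ is the same function of the angles before and after the change \eqref{eqn 2.5}. So \eqref{eqn 2.3} and \eqref{eqn 2.4} give $g^{-1}(\d t,\d r_*)=0$. Since $\d\uu$ is null, $\d u$ is null too, and
\[
g^{-1}(\d u,\d\uu)=2g^{-1}(\d t,\d t)=-\frac{2s^2}{\rho}\,\frac{1-F\Theta}{F}.
\]
By \eqref{eqn 2.1}, $1-F\Theta\geq1-F_0\Theta=\rho/W>0$. Hence $u$, and with it $r_*$, has nonzero derivative along each generator of $\{\uu=\mathrm{const}\}$.

At an endpoint which is a zero of $F$, the primitive of $1/F$ diverges while $\psi$ stays bounded. The only other possible endpoint is $s_-=0$, where $\psi=0$. In both cases the limit of $r_*$ is the same for all generators. So $r_*$ maps every generator diffeomorphically onto one interval $I_*$. The form of the metric follows because $g^{-1}(\d u,\d u)$, $g^{-1}(\d\uu,\d\uu)$ and $g^{-1}(\d\uu,\d\theta^a)$ all vanish.
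\end{proof}

Define the area radius $\fr>0$ by requiring that the volume form of the spheres of constant $\uu$ and $s$ is $\fr^{n-1}$ times the round volume form in $\theta$.

\begin{corollary}\label{coro 4.3}
The derivative $\partial_s\fr$ at fixed $\uu,\theta$ is negative throughout $M$. Hence $(\uu,\fr,\theta)$ are Bondi--Sachs coordinates on all of $M$.
\end{corollary}
\begin{proof}
The spheres are spacelike for $s^2g$ up to $s=0$, so $s\fr$ has a positive limit as $s\to0$. Let $\tau$ be the affine parameter of the geodesic field $\nabla\uu$. By \eqref{eqn 2.6}, $\d s/\d\tau=-s^2\rho^{-1}\sqrt Q$. So $\tau$ ranges over a half-line, and $\tau\to\infty$ as $s\to0$. As $g$ is Einstein, the Raychaudhuri equation shows that $\fr$ is a concave function of $\tau$. A concave function on a half-line which tends to $+\infty$ has positive derivative everywhere.
\end{proof}

\begin{remark}
The condition $m\geq0$ in theorem \ref{thm 4.1} cannot be dropped. Let $n$ be odd, and let $\omega$ be a unit eigenvector of $A$ with nonzero eigenvalue. Along the characteristic starting at $(\omega,0)$, lemma \ref{lem 3.4} gives
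\[
Q=\big(\rho/W+2ms^n(\det T)^{1/2}\,\Theta\big)\big|_{x=\omega}.
\]
Here $\rho$ and $\Theta$ are both of order $s^{-2}$ for large $s$, while $s^n(\det T)^{1/2}\to\infty$. If $m<0$, then $Q$ becomes negative, which proposition \ref{pro 3.2} excludes.
\end{remark}

\subsection{Large cuts of past null infinity}
Let $\lambda=0$. A cut of past null infinity is given by $v=\chi(x)$, $s=0$. Below, $\nabla$ is the covariant derivative of the round metric $\mathring g$.

\begin{theorem}\label{thm 4.5}
Let $r_1>0$, and let $\chi\in C^\infty(\Sp)$ satisfy
\begin{align}\label{eqn 4.2}
|\nabla\chi|<r_1,\qquad \nabla^2\chi>-\big(r_1^2-|\nabla\chi|^2\big)^{1/2}\,\mathring g .
\end{align}
Then in every Myers--Perry spacetime with $m\geq0$, the cut $v=\chi$ extends to a unique regular incoming null hypersurface over $[0,1/r_1]$.
\end{theorem}

If $r_1$ is the radius of the event horizon, the hypersurface is smooth from past null infinity up to and including the horizon. No upper bound on $\nabla^2\chi$ is needed.

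\begin{proof}
By theorem \ref{thm 3.3}(a) it suffices to treat $m=0$. Then $g=-\d t^2+|\d y|^2$, and \eqref{eqn 2.5} gives
\[
t=v-r,\qquad y=(r+J)x .
\]
The level sets of $r$ are the ellipsoids $y\cdot(r^2+A)^{-1}y=1$. Consider the rays
\[
t=\chi(\omega)-\tau,\qquad y=\tau\omega+\nabla\chi(\omega),\qquad \tau>0,\quad\omega\in\Sp .
\]
The null covector $\d t+\omega\cdot\d y$ annihilates the derivatives of this map. The Jacobian of $(\tau,\omega)\mapsto y$ is $\det(\tau+\nabla^2\chi)$.

For $r\geq r_1$, the solid ellipsoid contains the ball of radius $r_1$, and $\nabla\chi(\omega)$ lies in the interior of this ball. So each ray meets the ellipsoid exactly once, and transversally. At that point $\tau^2+|\nabla\chi|^2\geq r_1^2$, and the Jacobian is positive by \eqref{eqn 4.2}. Thus $\omega\mapsto x$ is a local diffeomorphism of $\Sp$ for every $r\geq r_1$, hence a diffeomorphism.

To include $s=0$, note that $\kappa=s\tau$ is the positive root of
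\[
(\kappa\omega+s\nabla\chi)\cdot T(\kappa\omega+s\nabla\chi)=1 .
\]
This root is simple. So it is smooth on $[0,1/r_1]\times\Sp$, and $\kappa=1+O(s^2)$. Therefore
\[
x=(1+sJ)^{-1}(\kappa\omega+s\nabla\chi),\qquad v=\chi(\omega)+\frac{1-\kappa}{s}
\]
are smooth, and they reduce to $\omega$ and $\chi(\omega)$ at $s=0$. So the rays form a smooth null graph $v=\tpsi(s,x)$ over $[0,1/r_1]$ with $\tpsi(0,\cdot)=\chi$. The function $Z_s+F_0\partial_s\tpsi$ equals $1$ at $s=0$. It has no zero for $s>0$, because the rays are transverse to the ellipsoids. Hence it is positive.
\end{proof}

\section{Perturbations of the spacetime}\label{sec 5}
\noindent
Finally we show that the foliations do not depend on stationarity or on separability. Fix a smooth function $F$ on a compact interval $[0,s_1]$, and let $M_1=\R_v\times(0,s_1]\times\Sp$. Components of tensors are taken in the coordinates $v,s$ and a fixed finite atlas of the sphere.

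\begin{definition}
A continuous Lorentzian metric $g'$ on $M_1$ is \emph{$\varepsilon$-close} to $g_F$ if $g'^{-1}$ is a positive multiple of $G_F+P$, where $P$ has the following properties. The components of $P$ and all their derivatives in $(v,x)$ are continuous and bounded on $M_1$. Those of order at most two are bounded by $\varepsilon$.
\end{definition}

No derivative in $s$ is required, no decay in $v$, and no field equation.

\begin{theorem}\label{thm 5.2}
Let $\psi$ be a regular incoming null hypersurface of $g_F$ over $[0,s_1]$. There is $\varepsilon>0$ such that every metric $g'$ which is $\varepsilon$-close to $g_F$ admits a function $\uu'\in C^1(M_1)$, smooth in $(v,x)$, with
\[
g'^{-1}(\d\uu',\d\uu')=0,\qquad\partial_v\uu'>\tfrac12 ,
\]
and with $\uu'\to v-\psi(0,x)$ uniformly as $s\to0$. Its level sets are null graphs over $(0,s_1]\times\Sp$ which foliate $M_1$.
\end{theorem}

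By theorem \ref{thm 4.1}, this applies to every metric \eqref{eqn 1.1} with $m\geq0$ and to every $s_1$. So $M_1$ may be chosen to contain all the horizons.

\begin{proof}
Write $q=(v,x)\in N=\R\times\Sp$, and let $\Gamma$ be the set of points $(s,q,\d v-\d_x\psi)$ in $[0,s_1]\times T^*N$. It is compact modulo translations in $v$. For $(s,q,\xi)\in\Gamma$, the polynomial $\nu\mapsto G_F(\nu\,\d s+\xi)$ has the root $-\partial_s\psi$. This root is simple by \eqref{eqn 3.1}.

By the implicit function theorem, for small $\varepsilon$ the polynomial $(G_F+P)(\nu\,\d s+\xi)$ has a nearby simple root $\nu^P(s,q,\xi)$ on a fixed conic neighbourhood of $\Gamma$. It is homogeneous of degree one in $\xi$. On a fixed neighbourhood of $\Gamma$, it differs from $\nu^0$ by $O(\varepsilon)$ in $C^2$ with respect to $(q,\xi)$, uniformly in $s$. We solve
\[
\partial_s\uu'=\nu^P(s,q,\d_q\uu')
\]
by characteristics, starting at $s=0$ from the graph of $\d(v-\psi(0,\cdot))$. The characteristic equations are understood in integral form at $s=0$, their coefficients being bounded and continuous for $s>0$.

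For $P=0$ the characteristics stay in $\Gamma$. For each $s$, their projection $q_0\mapsto q(s)$ is a diffeomorphism of $N$ commuting with the translations in $v$. By Gronwall's inequality, for small $\varepsilon$ the perturbed characteristics exist on $[0,s_1]$. Together with their first derivatives in $q_0$, they stay within $O(\varepsilon)$ of the unperturbed ones, uniformly in $q_0$. So the perturbed map $q_0\mapsto q(s)$ is a proper local diffeomorphism of the simply connected manifold $N$. Hence it is a diffeomorphism.

Define $\uu'(s,q(s))=v_0-\psi(0,x_0)$, where $q_0=(v_0,x_0)$. The flow of a homogeneous Hamiltonian preserves the canonical one-form, so $\d_q\uu'=\xi(s)$. Differentiating the definition in $s$ gives
\[
\partial_s\uu'=-\xi\cdot\dot q=\xi\cdot\partial_\xi\nu^P=\nu^P .
\]
Finally $\partial_v\uu'=1+O(\varepsilon)$, and $q(s)-q_0=O(s)$ uniformly. The remaining assertions follow.
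\end{proof}

\begin{appendix}

\section{Proof of lemma \ref{lem 3.4}: commutation}\label{app A}
\noindent
The function $p(X)$ is a linear combination of the angular momenta in the planes of rotation, with coefficients depending only on $s$. These angular momenta commute with each other and with every $\Psi_s$. So it suffices to prove
\begin{align}\label{eqn A.1}
\{\Psi_s,\Psi_{s'}\}=0 .
\end{align}
For $\lambda=0$ the functions $\Psi_s$ generate the integrals of the Neumann system, see \cite{Mo}. We use the same separation of variables for all $\lambda$.

The definition of $\Psi_s$ makes sense for every symmetric matrix $A\geq0$ with $1+\lambda A>0$, and the bracket is continuous in $A,\lambda,s,s',x,p$. Hence we may assume that $\lambda\neq0$, that $s,s'>0$, that $A$ is positive definite with simple eigenvalues, and that no component of $x$ in an eigenbasis vanishes. Put
\[
z=s^{-2},\qquad R_z=(z+A)^{-1},\qquad D(z)=\det(z+A).
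\]
Then
\[
x\cdot R_zx=\frac{B(z)}{D(z)},\qquad B(z)=\prod_{j=1}^{n-1}(z-\zeta_j),
\]
where the numbers $-\zeta_j$ strictly interlace the eigenvalues of $A$. So the $\zeta_j$ are distinct and negative, and $c_j=1-\lambda\zeta_j>0$. They are the sphero-conical coordinates of $x$. Taking residues and differentiating gives $\partial_jx=\frac12R_{\zeta_j}x$. The resolvent identity then gives
\[
\partial_jx\cdot\partial_kx=e_j\delta_{jk},\qquad e_j=-\frac{B'(\zeta_j)}{4D(\zeta_j)} .
\]

From $\Xi=\lambda(\zeta_j+A)+c_j$ we obtain $c_j\Xi^{-1}\partial_jx=\partial_jx-\frac\lambda2\Xi^{-1}x$. Taking the scalar product with $x$ and with $\partial_kx$ yields
\begin{align}\label{eqn A.2}
x\cdot\Xi^{-1}\partial_jx=-\frac{\lambda W}{2c_j},\qquad
\partial_kx\cdot\Xi^{-1}\partial_jx=\frac{e_j}{c_j}\delta_{jk}+\frac{\lambda^2W}{4c_jc_k}.
\end{align}
Hence $\gamma^{(0)}=\sum_je_jc_j^{-1}\d\zeta_j^2$. Since $\gamma^{(0)}+\lambda\gamma^{(1)}=|\d x|^2$, it follows that
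\[
z\gamma=\sum_j\frac{(z-\zeta_j)e_j}{c_j}\,\d\zeta_j^2 .
\]

Let $p_j$ be the momentum conjugate to $\zeta_j$. As $T=zR_z$, we find
\[
\mathcal P(z):=\frac{D(z)}{z}\,\Psi_s
=z\sum_j\frac{B(z)}{z-\zeta_j}\,\frac{c_jp_j^2}{e_j}+\frac{D(z)}{W}\,x\cdot A\Xi^{-1}R_zx .
\]
This is a polynomial in $z$ of degree at most $n-1$, and $\mathcal P(0)=D(0)$ is a constant. Write
\[
\mathcal P(z)=D(0)+\sum_{k=1}^{n-1}N_kz^k .
\]
The first identity in \eqref{eqn A.2} gives $x\cdot A\Xi^{-1}R_{\zeta_j}x=W/c_j$. Therefore
\[
D(0)+\sum_kN_k\zeta_j^k=\mathcal P(\zeta_j)=D(\zeta_j)\Big(\frac1{c_j}-4\zeta_jc_jp_j^2\Big).
\]
The right side depends only on $\zeta_j$ and $p_j$. So $\sum_k\zeta_j^k\,\d N_k$ is a linear combination of $\d\zeta_j$ and $\d p_j$. Consequently
\[
\sum_{k,l}\zeta_i^k\zeta_j^l\{N_k,N_l\}=0
\]
for $i\neq j$, and also for $i=j$ by antisymmetry. The matrix $(\zeta_j^k)$ is invertible, because the $\zeta_j$ are distinct and nonzero. Hence the $N_k$ commute, which proves \eqref{eqn A.1}.\qed

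\section{Proof of lemma \ref{lem 3.6}: Sturm comparison}\label{app B}
\noindent
We use the Maslov index of a continuous path $L(\tau)$, $a\leq\tau\leq b$, of Lagrangian subspaces relative to a fixed Lagrangian subspace $L_0$. A \emph{crossing} is a value of $\tau$ with $L(\tau)\cap L_0\neq0$. We need the following properties from \cite[section 2]{RS}.
\begin{enumerate}
\item[i.] The index is invariant under homotopies with fixed endpoints. It is additive under concatenation, and it vanishes on paths without crossings.
\item[ii.] At a crossing of a smooth path there is a quadratic form on $L(\tau)\cap L_0$. If all these forms are non-degenerate, there are finitely many crossings. The index is then the sum of their signatures, with weight $\frac12$ at $a$ and $b$.
\end{enumerate}

A path $H_\tau$ in $\calA$ gives a path $\d\Phi_{H_\tau}(L)$ of Lagrangian subspaces. We take its index relative to the tangent spaces of the fibres, in a symplectic trivialisation which makes these spaces constant. Such a trivialisation also exists over a homotopy, since a square is contractible. Any two paths in $\calA$ with the same endpoints are homotopic by linear interpolation. Hence they have the same index.

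We treat the case $\partial_p^2H>0$. The other case differs only in the sign of all the crossing forms. Transversality is an open condition, so we can choose $\varepsilon>0$ such that $c\tH_1$ is transversal for $1\leq c\leq1+\varepsilon$. The path $\tH_\tau$, followed by the segment from $\tH_1$ to $(1+\varepsilon)\tH_1$, has no crossing. Its index is zero.

Put $H'=(1+\varepsilon)\tH_1-H$. Then $\partial_p^2H'\geq\varepsilon\,\partial_p^2\tH_1>0$. A second path with the same endpoints consists of the two segments
\[
\tau\mapsto\tau H,\qquad\tau\mapsto H+\tau H',\qquad 0\leq\tau\leq1 .
\]
Since $H$ and $H'$ commute, $\Phi_{H+\tau H'}=\Phi_{\tau H'}\circ\Phi_H$. So on each segment the Lagrangian subspace is transported by the linearised flow of a single Hamiltonian $\widehat H\in\{H,H'\}$, and $\partial_p^2\widehat H>0$.

Let $(\delta x,\delta p)$ solve the linearised equations in canonical coordinates, with $\delta x=0$ at a crossing. With the appropriate sign convention, the crossing form on this vector is
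\[
\delta p\cdot\frac{\d}{\d\tau}\delta x-\delta x\cdot\frac{\d}{\d\tau}\delta p=\partial_p^2\widehat H(\delta p,\delta p).
\]
It is positive definite. So every crossing of either segment, endpoints included, contributes at least $\frac12$ to the index. The total index is zero, and hence there is no crossing. In particular the junction point $H$ is transversal.\qed

\end{appendix}

\end{document}
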